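\documentclass[runningheads]{llncs}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{mathpartir}
\usepackage{hyperref}

\newcommand{\Type}{\mathtt{TYPE}}
\newcommand{\Kind}{\mathtt{KIND}}
\newcommand{\Set}{\mathit{Set}}
\newcommand{\El}{\mathit{El}}
\newcommand{\Prf}{\mathit{Prf}}
\newcommand{\lra}{\hookrightarrow}
\newcommand{\arrd}{{\rightsquigarrow_d}}
\newcommand{\impd}{{\Rightarrow_d}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\vdashr}{\vdash_{\mathcal{R}}}
\newcommand{\trad}{\mathrel{\triangleleft}}
\newcommand{\ax}[1]{\mathsf{#1}}
\newcommand{\transp}{\mathsf{transp}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\rn}[1]{\textsc{#1}}

\title{From Rewrite Rules to Axioms in a Single Context}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

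\maketitle

\begin{abstract}
Blot, Dowek, Traversi\'e and Winterhalter proved that, in the
$\lambda\Pi$-calculus modulo theory, the user-defined rewrite rules of a theory
encoding propositions and proofs can be traded for equational axioms. We give a
simpler proof of their theorem, with the same target theory. Two translations
are compared in a single context, by transporting the bound variable at each
binder, so the doubled contexts of the original argument disappear from the
inductions. One congruence lemma then shows both that the translations of a term
are equal and that the congruence rules of conversion are sound.
\end{abstract}

\section{Introduction}

Leibniz derived $2+2=4$ from the definitions of $2$, $3$ and $4$. Frege observed
that the derivation moves without comment from $2+(1+1)$ to $(2+1)+1$, and asked
for an axiom to justify this step~\cite[\S6]{frege}. A logical system with
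\emph{rewrite rules} sides with Leibniz: given the rules of addition, it accepts
a list of length $2+2$ wherever a list of length $4$ is expected. A system with
only \emph{axioms} sides with Frege: the list has to be transported along a proof
of equality. To carry proofs from the first kind of system to the second, every
silent step must be written out.

Blot, Dowek, Traversi\'e and Winterhalter~\cite{bdtw} showed that this can be
done in the $\lambda\Pi$-calculus modulo theory~\cite{cd}, the logical framework
behind \textsc{Dedukti}. Their theorem covers the theories that encode
propositions and proofs, and the derivations that they call small. Each
user-defined rule becomes an axiom, stated with a heterogeneous equality.

Their proof adapts the elimination of equality reflection by Oury~\cite{oury} and
by Winterhalter, Sozeau and Tabareau~\cite{wst}. A first induction shows that two
translations of a term are equal, and a second one translates derivations. Both
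build their equalities in a doubled context $\Gamma_1\star\Gamma_2$, which holds
two copies of each variable and a proof that they are equal. The reason is that
the bodies of two translations $\lambda x:A_1.\,b_1$ and $\lambda x:A_2.\,b_2$
live in different contexts. The cost is paid throughout: the doubled context must
be collapsed before a transport is inserted, and even reflexivity and $\beta$
require relating two copies of a term.

Two observations remove this machinery. First, the transport $e$ of $x$ from
$A_1$ to $A_2$ is itself a translation of $x$. Hence $b_1$ and $b_2[x\mapsto e]$
are translations of the same term \emph{in the same context}, and comparing them
is enough. Second, a conversion between $t$ and $u$ can be read as saying that
\emph{every} translation of $t$ is equal to \emph{every} translation of $u$. Once
this relation is known to be compatible with the term constructors, the first
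induction amounts to its reflexivity, and the congruence rules of the second
induction are already done.

\paragraph{Contribution.} We prove the five items of the main theorem
of~\cite{bdtw} along these lines. The definitions of the two theories and of the
translation are those of~\cite{bdtw}, and we recall them, but none of its results
is assumed. The argument rests on one congruence lemma and one short induction on
derivations. Doubled contexts appear only in the last step, because the statement
of the theorem mentions them.

\paragraph{Outline of the paper.} Section~\ref{sec:theories} describes the source
theories, and Section~\ref{sec:eq} the equalities of the target theory.
Section~\ref{sec:replace} translates terms, then judgments, then theories.

\section{Theories in the \texorpdfstring{$\lambda\Pi$}{lambdaPi}-Calculus Modulo Theory}
\label{sec:theories}

We recall the calculus, the prelude encoding and small derivations. We then
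record which terms can occur in a small derivation.

\subsection{The Calculus and Its Type System}

Terms are given by
\[
t,u,A,B \Coloneqq c \mid x \mid \Type \mid \Kind \mid \Pi x:A.\,B
\mid \lambda x:A.\,t \mid t~u ,
\]
and $s$ ranges over the sorts $\Type$ and $\Kind$. Bound variables are always
chosen fresh. A signature $\Sigma$ is a finite list of \emph{declarations}, which
are constants $c:A$ with $A$ closed and rewrite rules $\ell\lra r$ with $\ell$
headed by a constant. It is a \emph{theory} when its rules mention only its
constants, preserve typing, and are confluent together with $\beta$.

Figure~\ref{fig:rules} gives the type system of~\cite{bdtw}, with the base case
\rn{ConvEmpty} made explicit. We call $t$ the \emph{subject} of
$\Gamma\vdash t:A$. For a substitution $\tau$, the notation
$\Gamma\vdash\tau:\Theta$ stands for $\vdash\Gamma$ together with
$\Gamma\vdash x\tau:B\tau$ for each $x:B$ in $\Theta$.

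Each rewrite rule comes with a typing $\Theta\vdash\ell:A$ and $\Theta\vdash r:A$,
where $\Theta$ declares the free variables of $\ell$, and \rn{ConvRule} refers to
this typing. Rules are defined in this way in~\cite{cd}, and the proof
in~\cite{bdtw} starts by putting all derivations in this form. A rule that is
wanted at several typings can be declared once for each, and then receives one
axiom for each.

\begin{figure}[t]
\scriptsize
\begin{mathpar}
\inferrule*[right=Empty]{ }{\vdash\langle\rangle}

\inferrule*[right=Decl]{\vdash\Gamma \\ \Gamma\vdash A:s \\ x\notin\Gamma}
{\vdash\Gamma,x:A}

\inferrule*[right=Sort]{\vdash\Gamma}{\Gamma\vdash\Type:\Kind}

\inferrule*[right=Const]{\vdash\Gamma \\ \vdash A:s \\ c:A\in\Sigma}
{\Gamma\vdash c:A}

\inferrule*[right=Var]{\vdash\Gamma \\ x:A\in\Gamma}{\Gamma\vdash x:A}

\inferrule*[right=Prod]{\Gamma\vdash A:\Type \\ \Gamma,x:A\vdash B:s}
{\Gamma\vdash\Pi x:A.\,B:s}

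\inferrule*[right=Abs]{\Gamma\vdash A:\Type \\ \Gamma,x:A\vdash B:s \\
\Gamma,x:A\vdash t:B}{\Gamma\vdash\lambda x:A.\,t:\Pi x:A.\,B}

\inferrule*[right=App]{\Gamma\vdash t:\Pi x:A.\,B \\ \Gamma\vdash u:A}
{\Gamma\vdash t~u:B[x\mapsto u]}

\inferrule*[right=Conv]{\Gamma\vdash t:A \\
(\Gamma\vdash A:s)\equiv(\Gamma\vdash B:s)}{\Gamma\vdash t:B}

\inferrule*[right=ConvRefl]{J}{J\equiv J}

\inferrule*[right=ConvSym]{J\equiv J'}{J'\equiv J}

\inferrule*[right=ConvTrans]{J\equiv J' \\ J'\equiv J''}{J\equiv J''}

\inferrule*[right=ConvEmpty]{ }{(\vdash\langle\rangle)\equiv(\vdash\langle\rangle)}

\inferrule*[right=ConvDecl]{(\vdash\Gamma_1)\equiv(\vdash\Gamma_2) \\
[\Gamma_i\vdash A_i:s] \\ x\notin\Gamma_1,\Gamma_2}
{(\vdash\Gamma_1,x:A_1)\equiv(\vdash\Gamma_2,x:A_2)}

\inferrule*[right=ConvConst]{(\vdash\Gamma_1)\equiv(\vdash\Gamma_2) \\
\vdash A:s \\ c:A\in\Sigma}{{}[\Gamma_i\vdash c:A]}

\inferrule*[right=ConvVar]{(\vdash\Gamma_1)\equiv(\vdash\Gamma_2) \\
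x:A_1\in\Gamma_1 \\ x:A_2\in\Gamma_2}{{}[\Gamma_i\vdash x:A_i]}

\inferrule*[right=ConvProd]{{}[\Gamma_i\vdash A_i:\Type] \\
{}[\Gamma_i,x:A_i\vdash B_i:s]}{{}[\Gamma_i\vdash\Pi x:A_i.\,B_i:s]}

\inferrule*[right=ConvAbs]{{}[\Gamma_i\vdash A_i:\Type] \\
{}[\Gamma_i,x:A_i\vdash B_i:s] \\ {}[\Gamma_i,x:A_i\vdash t_i:B_i]}
{{}[\Gamma_i\vdash\lambda x:A_i.\,t_i:\Pi x:A_i.\,B_i]}

\inferrule*[right=ConvApp]{{}[\Gamma_i\vdash t_i:\Pi x:A_i.\,B_i] \\
{}[\Gamma_i\vdash u_i:A_i]}{{}[\Gamma_i\vdash t_i~u_i:B_i[x\mapsto u_i]]}

\inferrule*[right=ConvBeta]{\Gamma\vdash A:\Type \\ \Gamma,x:A\vdash t:B \\
\Gamma,x:A\vdash B:s \\ \Gamma\vdash u:A}
{(\Gamma\vdash(\lambda x:A.\,t)~u:B[x\mapsto u])\equiv
(\Gamma\vdash t[x\mapsto u]:B[x\mapsto u])}

\inferrule*[right=ConvRule]{\Theta\vdash\ell:A \\ \Theta\vdash r:A \\
\Gamma\vdash\tau:\Theta \\ \ell\lra r\in\Sigma}
{(\Gamma\vdash\ell\tau:A\tau)\equiv(\Gamma\vdash r\tau:A\tau)}

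\inferrule*[right=ConvConv]{\Gamma\vdash u:A \\
(\Gamma\vdash A:s)\equiv(\Gamma\vdash B:s)}
{(\Gamma\vdash u:A)\equiv(\Gamma\vdash u:B)}
\end{mathpar}
\caption{Typing and conversion. Here $J$, $J'$, $J''$ are typing judgments with
the same context, and $[J_i]$ abbreviates $J_1\equiv J_2$.}
\label{fig:rules}
\end{figure}

We freely use the basic structural properties of the
calculus~\cite{lf,saillard}. Weakening and substitution are admissible. The type
of a well-typed term is $\Kind$ or has a sort. Well-typed terms fall into three
disjoint classes, which are determined by the head symbol and preserved by
conversion: \emph{objects} (whose type has type $\Type$), type families, and
kinds.

\subsection{The Prelude Encoding and Small Types}

The signature $\Sigma_{pre}$, which comes from~\cite{theoryU}, has the constants
\begin{mathpar}
\Set:\Type

o:\Set

\El:\Set\to\Type

\Prf:\El~o\to\Type

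\arrd:\Pi x:\Set.\,(\El~x\to\Set)\to\Set

\impd:\Pi x:\El~o.\,(\Prf~x\to\El~o)\to\El~o

\pi:\Pi x:\El~o.\,(\Prf~x\to\Set)\to\Set

\forall:\Pi x:\Set.\,(\El~x\to\El~o)\to\El~o
\end{mathpar}
and the four rules
\begin{equation}\label{eq:pre}
H'~(k~x~y)\lra\Pi z:H~x.\,H'~(y~z),
\end{equation}
where $(H,H',k)$ is one of $(\El,\El,\arrd)$, $(\Prf,\Prf,\impd)$,
$(\Prf,\El,\pi)$ and $(\El,\Prf,\forall)$. In these rules $x$ and $y$ have the
types of the two arguments of $k$.

The partial function $\nu$ reads \eqref{eq:pre} backwards. It fixes $\Type$,
$\Set$, $\El~a$ and $\Prf~a$, and
\[
\nu(\Pi x:A.\,B)=
\begin{cases}
H'~(k~a~(\lambda x:H~a.\,b)) & \text{if $\nu(A)=H~a$ and $\nu(B)=H'~b$,}\\
\Pi x:\nu(A).\,\nu(B) & \text{otherwise.}
\end{cases}
\]
Thus $\nu(A)$ is convertible to $A$ using only $\beta$ and \eqref{eq:pre}. A type
$A$ is \emph{small} when $\nu(A)$ is generated by one of the grammars
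\begin{mathpar}
\cS\Coloneqq\Set\mid\cS\to\cS

\cP\Coloneqq\Prf~a\mid\cP\to\cS\mid\Pi z:\cS.\,\cP

\cE\Coloneqq\El~a\mid\cE\to\cS\mid\Pi z:\cS.\,\cE .
\end{mathpar}
The domain and codomain of a small product are small, and smallness is invariant
under substitution of objects.

\subsection{Small Derivations and Theories with Prelude Encoding}

A context is small when all its types are. A judgment $\Gamma\vdash t:A$ is small
when $\Gamma$ is small and one of the following is true: $A$ is a small type, $t$
is a small type, $t:A\in\Sigma_{pre}$, or $t$ is the type of a constant of
$\Sigma_{pre}$. A conversion is small when both its sides are, and a derivation
is small when all its judgments are.

\begin{definition}[Theory with prelude encoding]
A theory \emph{with prelude encoding} is a theory $\cT$ that is a disjoint union
$\Sigma_{pre}\cup\Sigma_\cT$ with the following properties. For each constant
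$c:A$ of $\Sigma_\cT$, the type $A$ is small and $\vdash A:\Type$ has a small
derivation. For each rule of $\Sigma_\cT$, the type $A$ of its typing is small,
and $\Theta\vdash\ell:A$ and $\Theta\vdash r:A$ have small derivations.
\end{definition}

We fix such a theory, the \emph{source}, and write $\vdashr$ for its judgments.
All source derivations are assumed small, and a \emph{source term} is a term
occurring in one of them.

Six terms are called \emph{exceptional}: $\Type$, $\El$, $\Prf$, and the types of
$\El$, $\Prf$ and $\pi$. The \emph{shape} of an object is $\bullet$, and $\El$ and
$\Prf$ are their own shapes. The shape of any other term $A$ in the domain of
$\nu$ is $\nu(A)$ with the arguments of $\El$ and $\Prf$ replaced by $\bullet$.
Smallness depends only on the shape. The exceptional terms have distinct shapes,
none of which is the shape of an object or of a small type.

\begin{lemma}[Small derivations]\label{lem:small}
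In a small derivation:
\begin{enumerate}
\item every subject is an object, a small type or an exceptional term;
\item every bound variable has a small type;
\item the two subjects of a conversion have the same shape. So they are two
objects, two small types, or the same exceptional term.
\end{enumerate}
\end{lemma}

\begin{proof}
Item 1 restates the definition of a small judgment. For item 2, a rule that
creates a binder has a premise whose context, which is small, declares the bound
variable. Apart from this, rules only combine and substitute terms taken from
their premises.

Item 3 is proved by induction. The shape of an application or of a product is
determined by the shapes of its components, which settles \rn{ConvApp} and
\rn{ConvProd}. By item 1, the subjects of \rn{ConvAbs} and \rn{ConvBeta} are
objects. So are the instances of a rule of $\Sigma_\cT$, as they have a small
type. Both sides of \eqref{eq:pre} have the shape $H'~\bullet$. The other cases
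are immediate. \qed
\end{proof}

\section{Equalities}
\label{sec:eq}

We present the equality axioms of the target theory and draw two consequences
from them. From now on $\vdash$ refers to the target, and $\Delta$ ranges over
its well-formed contexts of object variables. The only rewrite rules of the
target are those of $\Sigma_{pre}$, and conversions by $\beta$ and \eqref{eq:pre}
are left implicit.

\subsection{Heterogeneous Equality and Equality between Small Types}

For any two types $A$ and $B$ there is a constant
$\ax{heq}_{A,B}:A\to B\to\El~o$, modeled on McBride's equality~\cite{mcbride}. We
write $u\approx v$ for $\Prf~(\ax{heq}_{A,B}~u~v)$. The subscripts of this schema
and of those below may be open types, on which substitution and conversion act.

Two small types are compared by $\kappa(A,B)\coloneqq\kappa(\nu(A),\nu(B))$. With
$S\in\cS$, $H\in\{\El,\Prf\}$ and
$\ax{True}\coloneqq\Pi P:\El~o.\,\Prf~P\to\Prf~P$, it is given by the first
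clause that applies among
\begin{mathpar}
\kappa(S,S)=\ax{True}

\kappa(H~a_1,H~a_2)=(a_1\approx a_2)

\kappa(T_1\to S,T_2\to S)=\kappa(T_1,T_2)

\kappa(\Pi z:S.\,T_1,\Pi z:S.\,T_2)=\Pi z:S.\,\kappa(T_1,T_2).
\end{mathpar}
So $\kappa(A_1,A_2)$ is defined exactly when $A_1$ and $A_2$ have the same shape.
If $A_i\notin\cS$, then $\nu(A_i)$ is built around a single $H~a_i$, under binders
$\vec z:\vec S$. We call $a_i$ the \emph{code} of $A_i$, and we have
\begin{equation}\label{eq:kappa}
\kappa(A_1,A_2)=\Pi\vec z:\vec S.\,a_1\approx a_2 .
\end{equation}

The signature $\Sigma_{eq}$ contains $\ax{heq}$, the schemas $\ax{refl}$,
$\ax{sym}$ and $\ax{trans}$ stating that $\approx$ is reflexive, symmetric and
transitive, and the following schemas. We omit their subscripts and the leading
quantifiers on $u,v:A$, on $u_i:A_i$ and on $t_i:\Pi x:A_i.\,B_i$.
\[
\begin{array}{lcl}
\ax{leib}^{\Prf} &:& u\approx v\to\Pi P:A\to\El~o.\,\Prf~(P~u)\to\Prf~(P~v)\\[2pt]
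\ax{eqLeib}^{\Prf} &:& \Pi p:u\approx v.\,\Pi P:A\to\El~o.\,\Pi t:\Prf~(P~u).\,
  \ax{leib}^{\Prf}~u~v~p~P~t\approx t\\[2pt]
\ax{app} &:& t_1\approx t_2\to u_1\approx u_2\to t_1~u_1\approx t_2~u_2\\[2pt]
\ax{fun} &:& \kappa(A_1,A_2)\to
  (\Pi x:A_1.\,\Pi y:A_2.\,x\approx y\to t_1~x\approx t_2~y)\to t_1\approx t_2
\end{array}
\]
It also contains $\ax{leib}^{\El}$ and $\ax{eqLeib}^{\El}$, in which $P$ has type
$A\to\Set$ and $\El$ replaces $\Prf$.

We say that $a$ and $b$ are \emph{equal} in $\Delta$, written $a\simeq b$, when
they are objects and $a\approx b$ is inhabited, or small types and $\kappa(a,b)$
is defined and inhabited. By \eqref{eq:kappa}, this is an equivalence relation on
small types as well as on objects. It is stable under weakening and substitution.

\subsection{Two Derived Principles}

The first principle compares two functions using a single variable.

\begin{lemma}[Extensionality]\label{lem:ext}
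Let $\Delta\vdash f:\Pi x:A.\,B$ and $\Delta\vdash g:\Pi y:A'.\,B'$, with
$A\simeq A'$. Suppose that in $\Delta,x:A$ there is $e:A'$ such that $e\simeq x$
and $f~x\simeq g~e$. Then $f\simeq g$ in $\Delta$.
\end{lemma}

\begin{proof}
Given $y:A'$ and a proof of $x\approx y$, we have $e\simeq y$. Hence
$f~x\simeq g~e\simeq g~y$ by $\ax{refl}$ and $\ax{app}$, and $\ax{fun}$ applies.
\qed
\end{proof}

The second one is needed only at the very end, to return to doubled contexts.

\begin{lemma}[Equal substitutions]\label{lem:subst}
Let $u$ be an object or a small type in a target context $\Theta$. If
$\Delta\vdash\sigma:\Theta$ and $\Delta\vdash\sigma':\Theta$, with
$x\sigma\simeq x\sigma'$ for all $x$ in $\Theta$, then $u\sigma\simeq u\sigma'$.
\end{lemma}

\begin{proof}
If $u$ is an object, abstract it over the variables $x_1,\dots,x_n$ of $\Theta$ to
get a closed object $f$. By $\ax{refl}$ and $n$ uses of $\ax{app}$,
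$f~(x_1\sigma)\cdots(x_n\sigma)\simeq f~(x_1\sigma')\cdots(x_n\sigma')$, and the
two sides reduce to $u\sigma$ and $u\sigma'$. If $u\in\cS$, there is nothing to
prove. For any other small type, apply the first case to its code in
$\Theta,\vec z:\vec S$, leaving $\vec z$ fixed, and use \eqref{eq:kappa}. \qed
\end{proof}

\section{Replacing Rewrite Rules}
\label{sec:replace}

Until Section~\ref{sec:theory}, the target is $\Sigma_{pre}\cup\Sigma_{eq}$
extended with any well-typed constants. We define transports, show that inserting
them does not affect equality, and then translate derivations.

\subsection{Transports}

Let $A$ and $B$ be small types, $t:A$ and $p:\kappa(A,B)$. The transport of $t$
along $p$ is defined by induction on the common shape of $A$ and $B$:
\[
\transp~p~t\coloneqq
\begin{cases}
t & \text{if $A=B\in\cS$,}\\
\ax{leib}^{H}~a~b~p~(\lambda w.\,w)~t & \text{if $\nu(A)=H~a$, $\nu(B)=H~b$,}\\
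\lambda m:B'.\,t~(\transp~p'~m) & \text{if $\nu(A)=A'\to S$, $\nu(B)=B'\to S$,}\\
\lambda z:S.\,\transp~(p~z)~(t~z) &
  \text{if $\nu(A)=\Pi z:S.\,A'$, $\nu(B)=\Pi z:S.\,B'$.}
\end{cases}
\]
Here $S\in\cS$, the first applicable line is used, and $p':\kappa(B',A')$ is
obtained from $p$ by $\ax{sym}$. The definition commutes with substitution.

\begin{lemma}[Transport]\label{lem:transp}
For small types $A$ and $B$ in $\Delta$, the rule
\[
\inferrule*[right=Transp]{\Delta\vdash t:A \\ \Delta\vdash p:\kappa(A,B)}
{\Delta\vdash\transp~p~t:B}
\]
is admissible, and $\transp~p~t\simeq t$.
\end{lemma}

\begin{proof}
We follow the definition. In each case the typing is immediate. The equality
comes from $\ax{refl}$ in the first case and from $\ax{eqLeib}^H$ in the second.
In the last two it comes from the induction hypothesis and Lemma~\ref{lem:ext},
with $e=\transp~p'~m$ and $e=z$ respectively. \qed
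\end{proof}

\subsection{Translation of Terms}

We write $\ov t\trad t$ when $\ov t$ is obtained from $t$ by inserting transports.
Formally, $\trad$ is the least relation that relates each variable, constant and
sort to itself, is compatible with application, abstraction and product, and
satisfies $\transp~p~\ov t\trad t$ whenever $\ov t\trad t$. Since transports are
defined on typed arguments, it is understood, as in~\cite{bdtw}, that in a
well-typed translation the inserted transports are typed by \rn{Transp}.

\begin{definition}[Lift]
A \emph{lift} of $t$ in $\Delta$ is a term $\ov t\trad t$ that is well typed in
$\Delta$, taken with its type. We count $\Kind$ as its own lift. A lift of a
context $\Gamma$ is a well-formed context $\ov\Gamma$ with the same variables,
whose types are lifts of those of $\Gamma$.
\end{definition}

Two facts follow directly. Only objects can be transported, so the only lift of a
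sort or of $\Set$, $\El$ or $\Prf$ is itself, a lift of a product is a product of
lifts, and lifting preserves shapes. Moreover, lifts are stable under weakening
and substitution: if $\ov t$ is a lift of $t$ in $\Theta$, if
$\Delta\vdash\sigma:\Theta$, and if each $x\sigma$ is a lift of $x\tau$, then
$\ov t\sigma$ is a lift of $t\tau$ in $\Delta$.

\begin{definition}[Equal lifts]
Let $t_1$ and $t_2$ be source terms, either two objects or two small types. We
write $\Delta\Vdash t_1\doteq t_2$ when, in $\Delta$, every lift of $t_1$ is equal
to every lift of $t_2$.
\end{definition}

The next lemma is the core of the proof.

\begin{lemma}[Congruence]\label{lem:cong}
For such $t_1$ and $t_2$, we have $\Delta\Vdash t_1\doteq t_2$ in each of the
following cases:
\begin{enumerate}
\item[(a)] $t_1$ and $t_2$ are the same variable or the same constant;
\item[(b)] $t_i=f_i~u_i$ with $\Delta\Vdash u_1\doteq u_2$, and either
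$\Delta\Vdash f_1\doteq f_2$ or $f_1=f_2\in\{\El,\Prf\}$;
\item[(c)] $t_i=Q\,x:A_i.\,b_i$ with $Q\in\{\lambda,\Pi\}$ and
$\Delta\Vdash A_1\doteq A_2$, and $\Delta,x:\ov A_1\Vdash b_1\doteq b_2$ for every
lift $\ov A_1$ of $A_1$ in $\Delta$;
\item[(d)] $t_1=t_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take lifts $\ov t_1$ and $\ov t_2$. A final \rn{Conv} or \rn{Transp} in their
derivations does not change them up to $\simeq$, by Lemma~\ref{lem:transp}. We may
therefore assume that each derivation ends with the rule for the outermost
constructor of $t_i$. The components of $\ov t_i$ are then lifts of those of
$t_i$.

Case (a) is reflexivity. In case (b) we use $\ax{app}$ for objects, and for types
$\kappa(\ov t_1,\ov t_2)$ is just $\ov u_1\approx\ov u_2$.

In case (c) we have $\ov t_i=Q\,x:\ov A_i.\,\ov b_i$ and $\ov A_1\simeq\ov A_2$. In
the context $\Delta,x:\ov A_1$, let $e$ be a transport of $x$ to $\ov A_2$. Then
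$e\simeq x$, and $e$ is a lift of $x$. So $\ov b_2[x\mapsto e]$ is a lift of $b_2$
in this context, and the hypothesis gives
\begin{equation}\label{eq:body}
\ov b_1\simeq\ov b_2[x\mapsto e]\qquad\text{in }\Delta,x:\ov A_1 .
\end{equation}
If $Q=\lambda$, this reads $\ov t_1~x\simeq\ov t_2~e$, and Lemma~\ref{lem:ext}
concludes. If $Q=\Pi$, the domains have the same shape and so do the codomains.
Since the products are small, there are three possibilities.
\begin{itemize}
\item $\ov A_1\in\cS$. Then $\ov A_2=\ov A_1$ and $e=x$. The type
$\kappa(\ov t_1,\ov t_2)$ is either $\ax{True}$ or
$\Pi x:\ov A_1.\,\kappa(\ov b_1,\ov b_2)$, which is inhabited by \eqref{eq:body}.
\item $\ov A_1\notin\cS$ and $\ov b_1\in\cS$. Then
$\kappa(\ov t_1,\ov t_2)=\kappa(\ov A_1,\ov A_2)$.
\item $\nu(\ov A_i)=H~a_i$ and $\nu(\ov b_i)=H'~d_i$. The code of $\ov t_i$ is
$k~a_i~(\lambda x:H~a_i.\,d_i)$, with $k$ independent of $i$. We have
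$a_1\simeq a_2$, and \eqref{eq:body} reads $d_1\simeq d_2[x\mapsto e]$. The two
abstractions are equal by Lemma~\ref{lem:ext}, so the two codes are equal by
$\ax{app}$.
\end{itemize}

Case (d) follows from (a), (b) and (c) by induction on the term, for all $\Delta$
at once. The domains of its binders are small by Lemma~\ref{lem:small}. \qed
\end{proof}

By (d), we have $\Delta\Vdash t_1\doteq t_2$ as soon as \emph{some} lift of $t_1$
is equal to \emph{some} lift of $t_2$.

\subsection{Translation of Judgments}

We write $\Delta\Vdash t:A$ when $t$ has a lift in $\Delta$ whose type is a lift of
$A$. We write $\Delta\Vdash\Gamma$ when $\Delta\Vdash x:A$ for every $x:A$ in
$\Gamma$. Every lift $\ov\Gamma$ satisfies $\ov\Gamma\Vdash\Gamma$. If
$\Delta\Vdash\Gamma$ and $\ov A$ is a lift of $A$ in $\Delta$, then
$\Delta,x:\ov A\Vdash\Gamma,x:A$.

\begin{lemma}[Retyping]\label{lem:retype}
\begin{enumerate}
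\item Let $A$ and $B$ be small source types with $\Delta\Vdash A\doteq B$, for
instance $B=A$. If $\Delta\Vdash t:A$, then for every lift $\ov B$ of $B$ in
$\Delta$, the term $t$ has a lift of type $\ov B$.
\item Let $\ov\Theta$ be a lift of $\Theta$. Suppose that for each $x:B$ in
$\Theta$, $B\tau$ is a small source type and $\Delta\Vdash x\tau:B\tau$. Then
there is $\Delta\vdash\sigma:\ov\Theta$ such that each $x\sigma$ is a lift of
$x\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
For item 1, the type of the given lift is equal to $\ov B$, so we transport. For
item 2, we define $\sigma$ from left to right. When we reach $x:\ov B$, the type
$\ov B\sigma$ is a lift of $B\tau$, and item 1 provides $x\sigma$. \qed
\end{proof}

\begin{definition}[Meaning of judgments]
We say that a source judgment \emph{holds} under the following conditions, where
$\Delta$ is universally quantified.
\begin{itemize}
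\item $\vdashr\Gamma$ holds when $\Gamma$ has a lift.
\item $\Gamma\vdashr t:A$ holds when $\Delta\Vdash\Gamma$ implies
$\Delta\Vdash t:A$.
\item $(\vdashr\Gamma_1)\equiv(\vdashr\Gamma_2)$ holds when $\Delta\Vdash\Gamma_1$
implies $\Delta\Vdash\Gamma_2$.
\item $(\Gamma_1\vdashr t_1:A_1)\equiv(\Gamma_2\vdashr t_2:A_2)$ holds when both
sides hold, and $\Delta\Vdash\Gamma_1$ implies $\Delta\Vdash\Gamma_2$ and, unless
$t_1$ is exceptional, $\Delta\Vdash t_1\doteq t_2$.
\end{itemize}
\end{definition}

A constant $c:A$ is \emph{simulated} when the target declares $c:\ov A$ for a lift
$\ov A$ of $A$. A rule with typing $\Theta\vdashr\ell:A$, $\Theta\vdashr r:A$ is
\emph{simulated} when, in some lift $\ov\Theta$, there are lifts $\ov\ell$, $\ov r$
and $\ov A$ with $\ov\ell:\ov A$, $\ov r:\ov A$ and $\ov\ell\simeq\ov r$.

The declarations of $\Sigma_{pre}$ are simulated, with each term as its own lift.
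Indeed, the two sides of \eqref{eq:pre} have the codes $k~x~y$ and
$k~x~(\lambda z:H~x.\,y~z)$. These are equal by Lemma~\ref{lem:ext}, with $e=z$,
and by $\ax{app}$.

\begin{proposition}[Soundness]\label{prop:sound}
If every declaration used in a small derivation is simulated, then its conclusion
holds.
\end{proposition}

\begin{proof}
We proceed by induction on the derivation. When the conclusion quantifies over
$\Delta$, we fix $\Delta$ with $\Delta\Vdash\Gamma$ (or $\Delta\Vdash\Gamma_1$).
\begin{itemize}
\item \rn{Empty}, \rn{ConvEmpty}, \rn{Sort}, \rn{Var} and \rn{Const} are
immediate. For \rn{Decl}, the first premise gives $\ov\Gamma$ and the second a lift
of $A$ in $\ov\Gamma$.

\item \rn{Prod}, \rn{Abs}. The first premise gives a lift $\ov A$. The last
premise, used in $\Delta,x:\ov A$, gives a lift of the body, whose type is a lift
of the expected one. We apply the same rule in the target.

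\item \rn{App}. The first premise gives a lift $\ov t:\Pi x:\ov A.\,\ov B$. As $A$
is small, the second premise and Lemma~\ref{lem:retype} give a lift $\ov u:\ov A$.
Then $\ov t~\ov u$ has type $\ov B[x\mapsto\ov u]$, a lift of $B[x\mapsto u]$.

\item \rn{Conv}. By Lemma~\ref{lem:small}, either $A=B$ or both are small. In the
latter case, the second premise gives a lift of $B$ and $\Delta\Vdash A\doteq B$,
and we use Lemma~\ref{lem:retype}.

\item \rn{ConvDecl}. We have $\Delta\Vdash\Gamma_2$ by the first premise, and
$\Delta\Vdash x:A_2$ follows from $\Delta\Vdash x:A_1$ as for \rn{Conv}.

\item \rn{ConvRefl}, \rn{ConvConv}. Each side holds by a premise or as for
\rn{Conv}, and Lemma~\ref{lem:cong}(d) applies.

\item \rn{ConvSym}, \rn{ConvTrans}. The relation $\simeq$ is symmetric and
transitive, and the middle term of \rn{ConvTrans} has a lift because its judgment
holds.

\item \rn{ConvVar}, \rn{ConvConst}, \rn{ConvApp}, \rn{ConvProd}, \rn{ConvAbs}.
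Each side holds by the case of the corresponding typing rule, applied to the same
side of the premises. The first premise gives $\Delta\Vdash\Gamma_2$. The equality
is Lemma~\ref{lem:cong}(a), (b) or (c). For (b), Lemma~\ref{lem:small} shows that
the two heads are objects or are both $\El$ or both $\Prf$. For (c), we use the
last premise in $\Delta,x:\ov A_1$.

\item \rn{ConvBeta}. As for \rn{Abs} and \rn{App}, we get lifts $\ov A$ and
$\ov u:\ov A$ in $\Delta$, and $\ov t:\ov B$ in $\Delta,x:\ov A$. The objects
$(\lambda x:\ov A.\,\ov t)~\ov u$ and $\ov t[x\mapsto\ov u]$ are lifts of the two
subjects, of type $\ov B[x\mapsto\ov u]$. They are convertible, hence equal.

\item \rn{ConvRule}. Take $\ov\Theta$, $\ov\ell$, $\ov r$ and $\ov A$ simulating the
rule. The premises $\Gamma\vdashr\tau:\Theta$ and Lemma~\ref{lem:retype} give
$\Delta\vdash\sigma:\ov\Theta$ lifting $\tau$. Then $\ov\ell\sigma$ and
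$\ov r\sigma$ are equal lifts of the two subjects, of type $\ov A\sigma$. \qed
\end{itemize}
\end{proof}

\subsection{Translation of Theories}
\label{sec:theory}

We write $\ov\Sigma_\cT\trad\Sigma_\cT$ when $\ov\Sigma_\cT$ is obtained by replacing
each constant $c:A$ by $c:\ov A$, and each rule by an axiom
$\ax{eq}_{\ell r}:\Pi\ov\Theta.\,\ov\ell\approx\ov r$ in which both sides have type
$\ov A$. The overlined expressions are translations of the corresponding ones,
and $\Pi\ov\Theta$ binds the variables of $\ov\Theta$.

The statement of the theorem uses the doubled context of two contexts with the
same variables. It is defined by
$\langle\rangle\star\langle\rangle\coloneqq\langle\rangle$ and
\[
(\Gamma_1,x:A_1)\star(\Gamma_2,x:A_2)\coloneqq
\Gamma_1\star\Gamma_2,\ x_1:A_1\gamma_1,\ x_2:A_2\gamma_2,\ p_x:x_1\approx x_2 ,
\]
where $\gamma_i$ renames each variable $z$ to $z_i$.

\begin{theorem}[Elimination of the rewrite rules~{\cite[Theorem~1]{bdtw}}]
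\label{thm:main}
Let $\cT$ be a theory with prelude encoding. There is a signature
$\ov\Sigma_\cT\trad\Sigma_\cT$ such that, for source judgments with a small
derivation, the following is true in
$\cT^{ax}=\Sigma_{pre}\cup\Sigma_{eq}\cup\ov\Sigma_\cT$.
\begin{enumerate}
\item If $\vdashr\Gamma$, then $\Gamma$ has a lift.
\item If $\Gamma\vdashr t:A$, then in every lift $\ov\Gamma$ there are lifts $\ov t$
and $\ov A$ with $\ov\Gamma\vdash\ov t:\ov A$.
\item If $(\vdashr\Gamma_1)\equiv(\vdashr\Gamma_2)$, then
$\vdash\ov\Gamma_1\star\ov\Gamma_2$ for all lifts $\ov\Gamma_1$ and $\ov\Gamma_2$.
\item If $(\Gamma_1\vdashr u_1:A_1)\equiv(\Gamma_2\vdashr u_2:A_2)$ with
$\Gamma_i\vdashr A_i:\Type$, then for all lifts $\ov\Gamma_1$ and $\ov\Gamma_2$ there
are lifts $\ov u_i$ and $\ov A_i$ with $\ov\Gamma_i\vdash\ov u_i:\ov A_i$, and a term
$p$ with
$\ov\Gamma_1\star\ov\Gamma_2\vdash p:\ov u_1\gamma_1\approx\ov u_2\gamma_2$.
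\item If $(\Gamma_1\vdashr u_1:\Type)\equiv(\Gamma_2\vdashr u_2:\Type)$, then for
all lifts $\ov\Gamma_1$ and $\ov\Gamma_2$ there are lifts $\ov u_i$ with
$\ov\Gamma_i\vdash\ov u_i:\Type$, and a term $p$ with
$\ov\Gamma_1\star\ov\Gamma_2\vdash p:\kappa(\ov u_1\gamma_1,\ov u_2\gamma_2)$.
\end{enumerate}
\end{theorem}

The last assertion of item 5 makes sense only for small types, since $\kappa$ is
not defined elsewhere. By Lemma~\ref{lem:small}, the one other possibility is
that $u_1$ and $u_2$ are both the type of $\pi$.

\begin{proof}
\emph{The signature.} Give each declaration of $\Sigma_\cT$ a rank: the least $n$
such that its typing judgments have small derivations of height at most $n$.
These judgments are premises of any \rn{Const}, \rn{ConvConst} or \rn{ConvRule}
that uses the declaration. So these derivations use only $\Sigma_{pre}$ and
declarations of smaller rank. We treat the declarations by increasing rank,
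applying Proposition~\ref{prop:sound} to the target built so far.

For a constant $c:A$, we obtain a closed lift $\ov A$ and declare $c:\ov A$. For a
rule, the derivation of $\Theta\vdashr\ell:A$ contains one of $\vdashr\Theta$. We
thus obtain a lift $\ov\Theta$, then lifts $\ov\ell:\ov A$ and, by
Lemma~\ref{lem:retype}, $\ov r:\ov A$. We declare $\ax{eq}_{\ell r}$. In both cases
the declaration is now simulated, and remains so when constants are added.

\emph{Items 1 to 3.} In $\cT^{ax}$ every declaration is simulated, so every
judgment with a small derivation holds. This gives items 1 and 2, since
$\ov\Gamma\Vdash\Gamma$. The two contexts of a conversion have the same variables,
and $\approx$ is available between any two types, which gives item 3.

\emph{Items 4 and 5.} Both sides of the conversion hold, which provides the lifts
$\ov u_i$ and their types. Since $\ov\Gamma_1\Vdash\Gamma_1$, we also have
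$\ov\Gamma_1\Vdash\Gamma_2$ and $\ov\Gamma_1\Vdash u_1\doteq u_2$.
Lemma~\ref{lem:retype}, with $\tau$ the identity, gives
$\ov\Gamma_1\vdash\sigma:\ov\Gamma_2$ such that each $x\sigma$ is a lift of $x$. Then
$\ov u_2\sigma$ is a lift of $u_2$ in $\ov\Gamma_1$, so in this context
\[
\ov u_1\simeq\ov u_2\sigma\qquad\text{and}\qquad x\sigma\simeq x
\ \text{ for every variable $x$.}
\]
We rename by $\gamma_1$ and weaken to $\ov\Gamma_1\star\ov\Gamma_2$. There
$x\sigma\gamma_1\simeq x_1\simeq x_2=x\gamma_2$, thanks to $p_x$. By
Lemma~\ref{lem:subst},
$\ov u_1\gamma_1\simeq\ov u_2\sigma\gamma_1\simeq\ov u_2\gamma_2$. \qed
\end{proof}

\begin{corollary}[Conservativity]
Let $A$ be a closed small type that is also well formed in $\cT^{ax}$. If
$\vdashr t:A$ has a small derivation, then $A$ is inhabited in $\cT^{ax}$.
\end{corollary}

\begin{proof}
The type $A$ is a lift of itself, so item 2 and Lemma~\ref{lem:retype} apply. \qed
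\end{proof}

\begin{corollary}[Relative consistency]
If $\Pi P:\El~o.\,\Prf~P$ has no closed inhabitant in $\cT^{ax}$, then no small
derivation gives it one in $\cT$.
\end{corollary}

\section{Conclusion}

\paragraph{Discussion.} We have proved the theorem of~\cite{bdtw} with the same
equality axioms and the same transports. Several parts of the original proof are
gone: the similarity relation between translations and its properties, the lemma
that collapses a doubled context, and the case analysis comparing two
translations across two contexts. The induction on derivations remains, but it no
longer builds any congruence proof: abstractions, products and applications are
treated once, in Lemma~\ref{lem:cong}. The argument also gives a little more. The
equalities of items 4 and 5 are true for every choice of lifts, and they can be
stated in $\ov\Gamma_1$ alone. Items 1 and 2, and with them both corollaries, use
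neither doubled contexts nor Lemma~\ref{lem:subst}.

\paragraph{Related work.} The closest work is~\cite{bdtw}, to which we owe the
statement, small types, $\kappa$, and the transports with their correctness
lemma. Comparing translations by a heterogeneous equality, and retyping a
translation by a transport, go back to Oury~\cite{oury}. Doubled contexts come
from Winterhalter, Sozeau and Tabareau~\cite{wst}.

Hofmann~\cite{hofmann} proved the conservativity of equality reflection with a
model in which intensional syntax is quotiented along canonical coercions between
contexts, a construction generalized by Kapulkin and Li~\cite{kl}. Our
substitution of a transport for a bound variable is a one-variable form of his
coercions, and the relation $\doteq$ plays the role of his quotient, although we
build no model. Giving a partial meaning to raw terms, and then showing that it
is defined on derivable judgments, is a method due to Streicher~\cite{streicher}.
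The proof of Lemma~\ref{lem:subst} is the usual derivation of substitutivity in
higher-order logic.

The trade between definitional and propositional equalities has also been studied
for richer systems, by Vaishnav for \textsc{Lean}~\cite{lean4less} and by
Felicissimo \emph{et al.}\ for accessibility predicates~\cite{accessible}. We have
not examined whether the present argument extends to those settings.

\end{document}
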